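# Checking Robustness Against Armv8, RISC-V and Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** A program is robust against a memory model if all its behaviors under that model are sequentially consistent (SC). The known reductions from robustness to SC reachability do not apply to Armv8, RISC-V and Power. These architectures allow load buffering, so an execution cannot always be shortened by removing a last event.

We show that robustness against each of them is reducible in polynomial time to SC reachability, for any data domain and any number of threads. The reason is that a non-robust program always has a violation that is sequentially consistent except for one access announced ahead of time. For finite-state programs, it follows that robustness against Armv8 and RISC-V is PSPACE-complete, and that robustness with unboundedly many threads is decidable for all three architectures. We also show that a violation may need reorderings in two threads, which answers a question of Derevenetc, Meyer and Schweizer about Power.

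## 1 Introduction

Programmers and verification tools usually assume sequential consistency, while processors implement weaker memory models. The assumption is safe for *robust* programs, whose weak executions all have the same data flow as some SC execution. A convenient way to check robustness is to instrument the program so that it reaches an error state under SC exactly when it is not robust. Such a reduction makes no assumption on the data and lets one reuse SC verifiers. Reductions are known for TSO [5], PSO [10], release/acquire [16] and snapshot isolation [4].

This paper considers Armv8 [1], RISC-V [21] and Power [3]. They let a store take effect before an earlier load of the same thread, unless a dependency or a barrier orders the two. Program order and reads-from can then form cycles, which is known as *load buffering*. This feature lies at the limit of decidability. Conrado, Spengler, Atig and Pavlogiannis [7] recently proved that robustness is in PSPACE for all prefix-closed models definable in Kleene algebra with tests. They also proved it undecidable for the Relaxed model, where such cycles are unrestricted. Their theorem does not cover models with dependencies. For Power, Derevenetc and Meyer [9] gave a PSPACE procedure for finite-state programs with a given set of threads. We know of no decision procedure for Armv8 or RISC-V.

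Our first contribution is a polynomial-time reduction from robustness to SC reachability for two families of models that include these three. It follows the idea of Beillahi, Bouajjani and Enea [4] for snapshot isolation: a minimal violation has a single misplaced event, and the dependency paths leaving that event can be tracked during an SC run. For finite-state programs, the reduction shows that robustness against Armv8 and RISC-V is PSPACE-complete. For all three architectures, it gives, to our knowledge, the first exact method for infinite-state programs and the first decidability result for unboundedly many threads.

Our second contribution concerns *locality*, the property that a non-robust program has a violation in which only one thread deviates from SC. The reductions of [5, 10] rely on it, and [10] asks whether it holds for Power. We show that it fails for all three architectures.

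## 2 Overview

Consider the following program, where memory is initially 0.

```
r1 := x      ||   r2 := y
y := 1       ||   assume r2 = 1
             ||   x := 1
```

All three architectures allow both loads to return 1, and this is the only violation.

**Retracting a store.** The usual argument takes a smallest violation and deletes an event that nothing depends on. Here there is no such event, because each thread ends with a store that the other reads. Instead we *retract* a store: we delete it and let its readers read the previous value. The choice of store matters. Retracting `y := 1` falsifies the `assume`, whereas retracting `x := 1` only changes `r1`. We show that some thread always ends with a store whose value reaches no branch and no address. Retracting it changes values but leaves all other events in place.

**Reducing robustness to SC reachability.** This yields a violation that becomes sequentially consistent after retracting one event e. The instrumented program simulates it as follows. One thread, the *attacker*, announces e in advance and executes it at the end of the run. If e is a store, the other threads may read the promised value in the meantime. In the example, the second thread promises `x := 1`, the first thread reads it and writes `y`, and the second thread then fulfills its promise.

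It remains to check that the simulated behavior is allowed by the architecture and is not SC. Every cycle passes through e, so it suffices to record a bounded summary of the paths from e to each event.

## 3 Programs

A program consists of threads over a domain 𝔻, finite or infinite, of values and addresses. A thread is a finite control-flow graph whose edges carry instructions

> r := E, assume E, r := loadᵐ(E), storeᵐ(E, E′), fenceᵐ.

Here r is a local register, and expressions are total functions of the registers they mention. The *mode* m comes from a fixed finite set and marks acquire, release and exclusive accesses and the kinds of fence. Registers and memory start at 0.

Loads, stores and fences generate *events*. An exclusive store is enabled only if the previous event of its thread is an exclusive load of the same address. The two events form a *pair*, related by rmw. Failure of a store-conditional is modeled by a nondeterministic branch. We do not model mixed-size accesses, single-instruction atomics or dependencies through status registers.

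Dependencies are syntactic. After a load into r, the register depends on that read. After r := E, it depends on the reads on which the registers of E depend. The relations addr and data link a read to the events whose address, respectively stored value, depends on it. The relation ctrl links a read to every event following an `assume` that depends on it.

A program is *finite-state* if 𝔻 is finite and given explicitly. In a *parameterized* program, each thread may be replicated any number of times.

## 4 Robustness Against Hardware Memory Models

**Traces.** A *trace* has finitely many events. Each has a thread and a *type* (read, write or fence, together with the mode). Reads and writes are *accesses* and have an address. The events, the program order po, and addr, data, ctrl and rmw form the *skeleton*. An event is *last* if it has no po-successor.

A trace also orders the writes to each address totally by co. It gives each read a *source*, which is a write to that address or the initial value. The initial value is not an event, but counts as co-before all writes. A write is its own source. The relation rf links a write to its readers, and fr links a read to the writes co-after its source. Let com = rf ∪ co ∪ fr.

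A *trace of P* is one whose skeleton is generated by a finite path of each thread of P, along which every load returns the value of its source. No acyclicity is assumed.

**Relations.** The suffixes i and e restrict a relation to events of the same thread and of different threads. We write ";" for composition and [K] for the identity on events whose type is in K. The types of reads, writes and exclusive writes are R, W and X. We use four derived relations:

- pl is po restricted to accesses to the same address;
- lrs links a read's closest pl-preceding write to that read;
- cfe = coe ∪ fre;
- chg = pl ∩ (cfe ; rfe).

The *base relations* are the *static* ones, po, pl, lrs, addr, data, ctrl, rmw, and the *dynamic* ones, rfi, rfe, cfe, chg. An *expression* is a regular expression over base relations and tests [K] in which every word contains a base relation. It is static if it uses no dynamic relation.

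**Models.** A trace is *coherent* if pl ∪ com is acyclic. It is *atomic* if, in every pair, the write is the immediate co-successor of the read's source. In a coherent trace, sources never go back in co along pl, and

> rfi ⊆ lrs, coi ∪ fri = pl;[W].

So rf, co and fr are expressions. Atomicity is then equivalent to the usual axiom rmw ∩ (fre;coe) = ∅.

A *model* is a finite set of expressions, its *axioms*. A trace is *consistent* if it is coherent and atomic and every axiom is irreflexive on it. Let

> dep = data ∪ (ctrl ∪ addr ∪ addr;po);[W].

**Definition 1.** A model is *globally ordered* if its only axiom is ob⁺, where ob = rfe ∪ co ∪ fr ∪ ppo for a static expression ppo containing dep and data;lrs. It is *locally ordered* if there is a static expression lo such that:

- (L1) pl ∪ dep ⊆ lo, and lo;[X];po;[W] ⊆ lo⁺;
- (L2) rf ∪ lo is acyclic in every consistent trace;
- (L3) the axioms are built from tests, dynamic relations and static expressions contained in lo.

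Armv8 and RISC-V are globally ordered, and Power is locally ordered (Appendix A).

**Sequential consistency.** Call a trace *acyclic* if po ∪ com is acyclic.

**Theorem 1 ([22]).** *An atomic trace of P is the trace of an SC execution iff it is acyclic.*

**Definition 2.** A *violation* is a consistent trace of P that is not acyclic. P is *robust* if it has no violation. A parameterized program is robust if all its instances are.

## 5 Reducing Robustness to SC Reachability

Fix a model M. We define a program ⟦P⟧ that runs under SC and executes each instruction of P atomically with its bookkeeping. It uses thread identifiers, nondeterministic choice and auxiliary arrays indexed by addresses.

Label a step from a to b along a base relation β by the letter (β, type of b). An axiom fails iff some nonempty closed walk has its label in a certain regular language: each test is checked on the step entering the tested event. Regular languages are closed under union and cyclic shift. So there is a finite automaton (Q, δ, I, F), depending only on M, that accepts the labels forbidden by the axioms and all their rotations. We view δ(β, κ) as a relation on Q. We add a state ⊤ ∉ I ∪ F whose only transitions are loops on all letters.

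A *summary* is a relation on Q, and Id is the identity summary. For the announced event e and any event b, let T(b) contain (q, q′) iff some nonempty walk from e to b, with no intermediate visit to e, takes the automaton from q to q′. Put U(e) = Id and U(a) = T(a) for a ≠ e. Then

$$T(b)=\bigcup_\beta \mathit{In}_\beta(b)\,;\,\delta(\beta,\mathrm{type}(b)),\qquad \mathit{In}_\beta(b)=\bigcup_{(a,b)\in\beta}U(a).\tag{1}$$

### 5.1 Instrumentation of All Threads

Each thread has local summaries Po, Ctl, Prev, Dep[r], Acc[x], Old[x] and Wr[x], initially empty. Dep(E) is the union of Dep[r] over the registers of E. The shared state has three parts:

- A record Cur[x] = (val, wr, sum, seen) for each address, initially (0, ⊥, ∅, ∅). It holds the value, thread and summary of the latest write to x, and the set of threads that have read it.
- Sets Who[x,q,q′] of at most two threads, initially empty.
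- A variable res, initially ⊥, naming the thread allowed to complete a pair.

Thread t *marks x with S* by adding t to every Who[x,q,q′] with (q,q′) ∈ S that has fewer than two elements. Let Ext(t,x) be the set of (q,q′) such that Who[x,q,q′] contains a thread other than t.

Thread t *computes T* by (1) from the following inputs, all others being empty. Here E is the address expression, x is its value, and S is the record being read.

| Event | Inputs |
|---|---|
| any | po: Po; ctrl: Ctl |
| access | pl: Acc[x]; addr: Dep(E) |
| read | lrs: Wr[x]; if S.wr = t, rfi: S.sum; otherwise rfe: S.sum and chg: Old[x] |
| write of E′ | data: Dep(E′); cfe: Ext(t,x); if exclusive, rmw: Prev |

Instructions keep their enabling conditions and are translated as follows, with S a reference to a record.

```
r := E        r := E;  Dep[r] := Dep(E)
assume E      assume E;  Ctl := Ctl ∪ Dep(E)
fence         compute T;  res := ⊥
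r := load(E)  let S be Cur[x]
              if t ∉ S.seen { Old[x] := Acc[x];  add t to S.seen }
              compute T;  r := S.val;  Dep[r] := T;  res := t
store(E,E′)   if exclusive { assume res = t }
              compute T;  Cur[x] := (E′, t, T, ∅);  Wr[x] := T;  res := ⊥
```

After each event, t adds T to Po and sets Prev := T. After an access to x, it also adds T to Acc[x] and marks x with T.

### 5.2 Instrumentation of the Attacker

Once per run, at any moment, a thread t may become the attacker by making an *announcement*. It chooses an address y, marks y with Id, sets res := ⊥, and does one of two things.

- To announce a read, it copies Cur[y] to a shared record Pro.
- To announce a write, it chooses a value v, sets Pro := (v, t, Id, ∅) and Conf := Ext(t,y), and opens the *window*. The next store to y closes the window.

From then on, the attacker obeys this rule until its final step:

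- (P1) It accesses y only by loading Cur[y] while the window is open.

In the *final step*, the attacker executes an instruction on y that matches the announcement. For a read, this is a load using Pro as S. For a write, it is a store of v using Conf as the cfe input. If that store is exclusive, the test on res is replaced by the test that its paired load came after the announcement. The run then stops. It enters the *error state* if the summary T of this step satisfies

$$(\top,\top)\in T\qquad\text{and}\qquad T^+\cap(I\times F)=\emptyset.\tag{2}$$

### 5.3 Instrumentation of the Helpers

The other threads are *helpers*. Two rules govern their loads of y while the window is open.

- (P2) A helper may use Pro as S. It must do so if it has done so before.
- (P3) If it uses Cur[y], it adds T to Conf and sets res to ⊥ instead of t.

### 5.4 Correctness

**Theorem 2.** *Let M be globally or locally ordered, for instance Armv8, RISC-V or Power. A program P is not robust against M iff ⟦P⟧ reaches the error state under SC.*

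The proof is in Appendices B and C. The size of ⟦P⟧ is linear in that of P. Threads are translated separately, so the theorem also applies to parameterized programs. Appendix D derives the following.

**Corollary 1.** *Consider finite-state programs and any of Armv8, RISC-V and Power.*

1. *Robustness is PSPACE-complete.*
2. *Robustness of parameterized programs is decidable.*
3. *For Armv8 and RISC-V, non-robustness of parameterized programs is polynomial-time equivalent to SC reachability for parameterized programs. It is EXPSPACE-complete when |𝔻| and the number of registers are bounded by a sufficiently large constant.*

We do not determine the exact complexity of the parameterized problem for Power.

## 6 Refuting Locality

The instrumentation has one attacker, but test (2) takes the relaxations of every thread into account. This is necessary. Say that a model has *locality* if every non-robust program stays non-robust when all threads but a suitable one are fully fenced.

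**Theorem 3.** *None of Armv8, RISC-V and Power has locality.*

The counterexample is the following program, where the fence is a full one. The proof is in Appendix E.

```
x := 1      ||   a := f;  assume a = 1
f := 1      ||   c := g;  assume c = 1
fence       ||   d := load(&x + (a − a))
g := 1      ||
```

Its only violation has d = 0. The address dependency makes the last load wait for the load of f, so the writer must expose `f := 1` before `x := 1`. The fence exposes `x := 1` before `g := 1`, so the reader must perform its last load before the load of g. Neither thread can behave as under SC. For unrestricted programs, this answers the question of [10] negatively.

## 7 Related Work

Our method is that of Beillahi, Bouajjani and Enea [4], who build on the attacker and helper instrumentation of Bouajjani, Derevenetc and Meyer [5]. Our setting differs from theirs in three ways:

- a violation may have no removable event, so shortening it changes the values of the remaining events;
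- one relaxed thread is not enough (Theorem 3);
- the simulated behavior is not allowed by construction, so the instrumentation must also exclude the forbidden cycles.

Derevenetc and Meyer [9] cancel a last instruction in a shortest violating computation of an operational Power model, and recognize the resulting normal forms with multiheaded automata. Retraction is an axiomatic counterpart of their cancellation. Derevenetc [8] also treats SPARC RMO, and [10] remarks that the method applies generally to models without out-of-thin-air values. These procedures need finite data and a given set of threads, and do not produce an SC program. The analyses in [2, 6] handle Power or Arm but are over-approximate.

The metatheorem of Conrado et al. [7] is incomparable with Theorem 2. It allows inverse relations, but requires prefix-closedness and has no dependencies. Their undecidability result shows that Theorem 2 cannot extend to all models of Section 4. We do not treat IMM [18] or the Linux kernel model.

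Several ingredients come from elsewhere. Reading axioms as automata is the approach of Kater [13]. Promises were introduced by Kang et al. [12] and adapted to Armv8 and RISC-V by Pulte et al. [19], with no bound on their number. Lemma 2 is a form of the receptiveness property of [18]. Lemma 4 adds events maximally, as is done in stateless model checking [14].

## A The Three Architectures

**Armv8 and RISC-V.** On our instruction set, Armv8 [1] requires coherence, atomicity and acyclicity of rfe ∪ cfe ∪ ppo. Here ppo is the union of

> pl;[W], addr, data, ctrl;[W], addr;po;[W], (addr ∪ data);lrs,

of [X];lrs restricted to acquire targets, and of static expressions for barriers and acquire/release accesses. Since pl;[W] = coi ∪ fri, the model is globally ordered.

RISC-V [21] requires coherence, atomicity and acyclicity of rfe ∪ co ∪ fr ∪ ppo, where ppo has thirteen rules. Rules 9–11 and 13 contain dep. Only three rules are not static.

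- Rule 2 orders two reads of an address that have different sources and no write to it between them. By coherence it is contained in fr;rfe, so it can be dropped.
- Rules 3 and 12 are [X];rfi and (addr ∪ data);rfi. By coherence, lrs ∖ rfi ⊆ co;rfe. Replacing rfi by lrs therefore leaves ob⁺ unchanged.

So RISC-V is globally ordered. The last observation also covers presentations of Armv8 that use rfi for lrs.

**Power.** We use the model of [3], with sync, lwsync and isync. We add pairs with the convention that a store-conditional is followed by a branch on its outcome, which waits for the paired load and the stored value. That is, we use

> ctrl′ = ctrl ∪ (rmw ∪ data;[X]) ; po\*.

Without exclusive accesses, ctrl′ = ctrl. All relations below are restricted to accesses. The relations sync and lwsync link accesses separated by the corresponding fence, except that lwsync omits write-to-read pairs. Let fence = sync ∪ lwsync, and

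> ii₀ = addr ∪ data ∪ rfi ∪ [R];chg,
>
> ci₀ = ctrl′;[isync];po ∪ [W];chg,
>
> cc₀ = addr ∪ data ∪ pl ∪ ctrl′ ∪ addr;po.

The recursive equations for ppo in [3] describe paths in a two-state automaton. It has ii₀ from i to i, ci₀ from c to i, cc₀ from c to c, and a silent move from i to c. The relation ppo consists of the nonempty read-to-read paths from i to i and the read-to-write paths from i to c. It is thus an expression. Let

> hb = ppo ∪ fence ∪ rfe, base = (fence ∪ rfe;fence);hb\*,
>
> prop = [W];base;[W] ∪ com\*;base\*;sync;hb\*.

The axioms are hb⁺, (co ∪ prop)⁺ and fre;prop;hb\*.

Take lo = cc₀ ∪ fence. Condition (L3) and the first half of (L1) hold by inspection.

For the second half of (L1), let a lo w po w′, where (r, w) is a pair and w′ is a write. If a pl w, then a = r or a pl r, and r ctrl′ w′. If a data w, then a ctrl′ w′. In the remaining cases, the edge from a extends along po to an lo-edge to w′.

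For (L2), take a cycle of rf ∪ lo. As rfi ⊆ pl, it consists of rfe-edges joined by lo-paths, each from a read to a write. If such a path has a fence edge, its endpoints are related by fence. Otherwise it lies in [R];cc₀⁺;[W] ⊆ ppo. So hb is cyclic.

## B Proofs of Section 5: Characterization of Violations

For a last event e of G, the *retraction* G⊖e deletes e. If e is a write, its readers take as source its immediate co-predecessor p, possibly the initial value.

**Theorem 4.** *Let M be globally or locally ordered. P is not robust iff it has a violation G with a last event e such that G⊖e is acyclic.*

The proof uses four lemmas.

**Lemma 1.** *Let e be a last event of a coherent, atomic trace G.*

1. *The static base relations, co and fr of G⊖e are the restrictions of those of G. So is rf, apart from new edges from p to the readers of e.*
2. *G⊖e is coherent and atomic.*
3. *If e has no reader and G is a consistent trace of P, then so is G⊖e.*

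*Proof.* (1) Only fr needs an argument. The writes after p in G⊖e are exactly the writes after e in G, so the readers of e keep their fr-edges.

(2) Each new rf-edge is a co;rf path of G, which gives coherence. If the read of a pair had source e, its write immediately followed e and now immediately follows p. Other pairs are unaffected.

(3) Stop the thread of e before e. No base relation gains an edge, so no axiom becomes reflexive. ∎

A read is *critical* if it has an outgoing addr- or ctrl-edge.

**Lemma 2.** *Let G be a trace of P, and let D be a set of events that is closed under data-successors and contains no critical read. Let H have the skeleton of G, possibly without one last event. Suppose that rf ∪ data is acyclic in H, and that every read of H outside D has the same source as in G, this source not being in D. Then H is a trace of P.*

*Proof.* Cut the paths generating G just after their last events. Every read on which an address or an `assume` depends is then critical. Assign values in a topological order of rf ∪ data in H. A read takes the value of its source, and a write takes the value of its expression along the same path. By induction, events outside D keep their values. In particular the critical reads do. So all addresses and conditions are unchanged, and the same paths, cut before the missing event if there is one, generate H. ∎

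Call a nonempty trace *blocked* if every last event is a write with a reader. In a blocked trace, every event has a po- or rf-successor, so po ∪ rf has a cycle. Moreover,

> (∗) every critical read has a dep-edge to the last event of its thread.

**Lemma 3.** *Let M be globally ordered and let G be a blocked consistent trace of P. Then G⊖e is a consistent trace of P for some last event e.*

*Proof.* Choose e maximal for ob⁺ among the last events, and let H = G⊖e. By coherence, all readers of e are in other threads. So each new rf-edge of H is a co;rfe path of G. By Lemma 1, every ob-edge of H is then an ob-path of G, and H is consistent.

In a coherent trace, data;rf ⊆ data;rfe ∪ data;lrs ⊆ ob⁺. Paths of rf ∪ data alternate between the two relations, so rf ∪ data is acyclic in H.

Let D be the set of events reachable from e by (rf ∪ data)⁺ in G. Such a path starts with an rfe-edge, so e ob⁺ d for every d ∈ D. If D contained a critical read, (∗) would give an ob-path from e to a last event. This contradicts the maximality of e or the acyclicity of ob. A read outside D has its source outside D ∪ {e}, and keeps it in H. Lemma 2 applies. ∎

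This argument fails on Power, where the new rf-edges can make a fence cumulative and create a forbidden cycle. We first move the events influenced by e out of the way.

**Lemma 4.** *Let M be locally ordered and let G be a blocked consistent trace of P. There are a violation G′ with the same skeleton and a last event e such that G′⊖e is a consistent trace of P.*

*Proof.* By (L2), ≺ = (rf ∪ lo)⁺ is a strict order. Choose e maximal for ≺ among the last events, and let D = {d : e ≺ d}. Then D contains no last event. By (∗) and (L1), it contains no critical read.

Nor does D meet a pair. Suppose that an exclusive write w is in D. A path from e to w ends with an lo-edge from some a. Since e is last, a ≠ e, so a ∈ D. As w is not last, lo;[X];po;[W] links a to the last event of its thread. By (L1) that event is in D, a contradiction. Since rmw ⊆ pl, the read of a pair is not in D either.

*Construction.* Extend ≺ to a total order < on D. Outside D, the trace G′ keeps co and all sources. These sources lie outside D ∪ {e}. Now process D in increasing order. Append each write to the end of co, and give each read the currently co-last write to its address, or the initial value if there is none.

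*Consistency.* Let H be G′ or G′⊖e. It has two properties.

(a) Every edge of lo ∪ com leaving some d ∈ D ends in some d′ ∈ D with d < d′. For lo, this follows from the definitions of D and <. For com in G′, it follows from the construction. Retraction only adds edges leaving p, and p ∉ D.

(b) Between events outside D, every edge of com, of a dynamic relation or of a static expression is an edge of the same kind in G. Indeed, these events keep their sources and their co-order, and the skeleton does not grow.

A failure of coherence, or by (L3) of an axiom, is a nonempty closed walk with steps in lo ∪ com. By (a) it avoids D. By (b) it is then a failure in G, which is impossible. In the same way, rf ∪ data is acyclic in H.

Pairs and their sources lie outside D, and the writes of D come co-last. So G′ is atomic, and by Lemma 1 so is G′⊖e. Thus H is consistent, and it is a trace of P by Lemma 2.

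*The cycle survives.* Let (w, r) be an rf-edge of G. If r ∉ D, it is an edge of G′. Otherwise w ∉ D or w < r, so w is already placed when r is processed. Then r reads w or a co-later write. Either way, G′ has a com-path from w to r. The po ∪ rf cycle of G therefore yields a cycle of G′. ∎

*Proof of Theorem 4.* Only the forward direction needs proof. Take a violation with the fewest events. If it is not blocked, apply Lemma 1(3) to a last event without readers. Otherwise apply Lemma 3 or 4. In each case, we obtain a violation G of minimum size and a last event e such that G⊖e is a consistent trace of P. This trace is smaller, so it is acyclic. ∎

## C Proofs of Section 5: Soundness and Completeness of the Instrumentation

Consider a run of ⟦P⟧ that ends with a final step, and let e be the event of that step. Let p be the write, or initial value, held in Cur[y] at the announcement. The run defines a trace G. The source of a load is the write described by the record it used. The order co is the order of execution, except that an announced write is placed immediately after p. Since the final store writes the promised value, G is a trace of P.

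**Lemma 5.** *G is coherent and atomic. It is a violation iff the run enters the error state.*

*Proof.* *Coherence.* Order the accesses to each address by the co-position of their sources. Put a write before its readers, and order its readers as in the run. All com-edges go up in this order. So do the pl-edges, for three reasons: Cur[x] only advances in co; by (P2), a helper never reads p after reading e; and by (P1), the attacker's earlier accesses to y have sources no later than p.

*Atomicity.* Consider a pair whose store is not e. The test on res ensures that its load was the previous event of the run, with no announcement in between. By (P1) and (P3), that load did not read p while the window was open. So its source is the immediate co-predecessor of the store. If the store is e, its load came after the announcement and read p by (P1).

*The cfe-edges.* Let b ≠ e be a write to x. An access a ≠ e to x has its source co-before b iff a is executed before b. This includes the readers of Pro, because no store to y occurs inside the window. The source of e is co-before b iff x = y and the announcement precedes b. If e is a write, its cfe-predecessors are the helpers' accesses to y before the announcement and their loads of Cur[y] inside the window.

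So every cfe-edge that does not leave e goes forward in the run. The same holds for rf by construction, and the other base relations are contained in po. Hence every nonempty closed walk passes through e.

*The summaries.* We show by induction along the run that the inputs used for an event b are the sets In_β(b) of (1).

- For static relations, the local variables accumulate exactly the summaries of the corresponding predecessors. None of these is e, which is last.
- For rfi and rfe, S.sum is U of the source and S.wr is its thread. For an initial value, S.sum is empty.
- For cfe with b ≠ e, the marks on x come from the earlier accesses to x, and from e once it is announced on x. Keeping two threads per set suffices to decide whether a thread other than t has contributed. By the description above, Ext(t,x) is the required union. For b = e, the announcement and (P3) collect that union in Conf.
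- For chg, a read of the thread's own write has no predecessor. If b reads another thread's write w, coherence shows that its predecessors are the thread's accesses to x before its first read of w. Their summaries were copied to Old[x] at that first read. Since then the thread has accessed x only by reading w, so Old[x] is unchanged. If b reads the initial value, the same argument gives Old[x] = ∅.

Thus the final step computes T(e).

*The test.* All base relations lie in po ∪ com, and po ∪ com = po ∪ rfe ∪ cfe by coherence. So G has a cycle iff (⊤,⊤) ∈ T(e). The language of the automaton is closed under rotation, so an axiom fails iff some closed walk starting at e is accepted. Cutting such a walk at its visits to e shows that this happens iff T(e)⁺ meets I × F. Hence (2) holds iff G is a violation. ∎

*Proof of Theorem 2.* **Soundness.** A run entering the error state yields a violation by Lemma 5.

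**Completeness.** Take G and e from Theorem 4. By Lemma 1(1), every cycle of G passes through e. So e is an access, say to y. Let p be the source of e if e is a read, and its co-predecessor if e is a write.

List the events of G⊖e in an order extending po ∪ com. We may assume that pairs are adjacent. Indeed, by atomicity, every successor of a pair's read is its write or a successor of that write, so the read can be moved up to the write. In this list, the source of each read in G⊖e is the latest earlier write to its address, or the initial value if there is none.

Let the threads follow the paths that generate G, in the listed order, with the thread of e as attacker. Execute e as the final step. Place the announcement as follows, treating the initial value as the start of the list.

- If e is a read, announce it immediately after the later of p and the attacker's last other access to y, if any. By coherence, no write to y after p has occurred yet. So Pro describes p, and (P1) holds.
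- If e is a write, announce its value in G immediately after p. The readers of e read p in G⊖e, so they lie in the window. Let exactly these loads use Pro. By coherence they belong to helpers, and none is followed in its thread by a read of p, so (P2) holds. The attacker's other accesses to y have sources no later than p, so (P1) holds.

By induction, every load returns its value in G. So all `assume` statements of P succeed, and the final step matches the announcement.

It remains to check the exclusive stores. The announcement splits no pair of the list. If the load of a pair reads p inside the window, atomicity of G forces its store to be e. So every test on res succeeds. If e is an exclusive store, its load reads p and thus follows the announcement.

The run is therefore feasible and its trace is G. By Lemma 5, it enters the error state. ∎

## D Proofs of Section 5: Complexity

*Proof of Corollary 1.* **Lower bounds.** We reduce SC reachability of a control location ℓ to non-robustness, for ordinary and parameterized programs alike. Insert a full fence before every load and every non-exclusive store. Take fresh addresses u and z. Add a branch `u := 1; r := z` at ℓ, and a thread `z := 1; fence; r := u`.

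Consider a trace without events of the new branch. Any two accesses of a thread are separated by a full fence or form a pair, and rmw ⊆ fr. A cycle would thus be an ob-cycle on Armv8 and RISC-V. On Power, it would be a cycle of com\*;sync ⊆ prop, since com is acyclic. So such a trace is not a violation.

A violation must therefore enter the branch. Deleting the events of the branch and of the new thread leaves a consistent, hence acyclic, trace that reaches ℓ. Conversely, extend an SC run to ℓ with the branch and the new thread, both loads returning 0. All cycles lie among the new events. These form the store-buffering test with one unfenced side, which all three models allow.

SC reachability is PSPACE-hard [15]. For parameterized programs it is EXPSPACE-hard, even with a bounded domain and boundedly many registers, by reduction from coverability in vector addition systems with states [17]. An elected leader runs the finite control. Every other thread is idle or represents one unit of a counter, whose name it keeps in its control location. The leader transmits each increment or decrement bit by bit, with acknowledgments, to a thread holding a lock. That thread confirms the operation if it can perform it, and blocks otherwise.

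**Upper bounds.** For a given set of threads, a state of ⟦P⟧ has polynomial size. This proves (1).

For parameterized programs, we eliminate thread identifiers. Outside the sets `seen`, the shared state stores at most K = O(|𝔻|) identifiers, and compares them only with that of the running thread. Replace them by a pool of K+1 names. A thread without a name takes a free one before it moves. A thread may return its name whenever no shared variable stores it. All comparisons keep their results. No run is lost, since a name is free once all unstored names have been returned.

Armv8 and RISC-V do not use chg, so `seen` and Old can be deleted. Expand the arrays and implement atomic steps with a lock. The result is a parameterized finite-state program of polynomial size, which gives the equivalence in (3). If |𝔻| and the number of registers are bounded, it has polynomially many local and shared states. Counting the threads in each local state gives a coverability instance of polynomial size, which is solvable in EXPSPACE [20].

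For Power, keep membership in Cur[x].seen as a local bit, which every store to x clears in all threads. Membership in Pro.seen is one more local bit. At a read announcement, only the attacker needs to copy its bit. The result is a broadcast protocol with finitely many local and shared states, for which coverability is decidable [11]. This proves (2). ∎

## E Proofs of Section 6

*Proof of Theorem 3.* Write w_x, w_f, w_g for the writes, and a, c, d for the reads. A cycle must leave the reader by an fr-edge, hence from a read returning 0. If a returns 0, it is the reader's only access and has no incoming edge. If c returns 0, the reader stops, and the fr-edge ends in w_g, which then has no outgoing edge. So the only trace with a cycle has a = c = 1 and d = 0. This remains true when fences are added.

On Armv8 and RISC-V, every ob-path between accesses of this trace goes forward in the order w_f, a, d, w_x, w_g, c. So the trace is consistent.

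On Power, hb consists of (w_x,w_g), (w_f,w_g), (w_f,a), (w_g,c) and (a,d), and is acyclic. The relation co is empty, and prop leads from {w_x, w_f, d} to {w_g, c}, so co ∪ prop is acyclic. The only fre-edge leaves d, which is not reachable by hb from w_g or c. So the trace is consistent here too, and the program is not robust against any of the three models.

If the writer is fully fenced, the trace contains the cycle

> d –fre→ w_x –fence→ w_f –rfe→ a –addr→ d.

If the reader is fully fenced, it contains

> d –fre→ w_x –fence→ w_g –rfe→ c –fence→ d.

Each is an ob-cycle on Armv8 and RISC-V, and makes fre;prop;hb\* reflexive on Power. Fencing either thread therefore makes the program robust. ∎
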